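\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Adding arms to a multi-arm multi-stage platform trial at data-dependent times while controlling the family-wise error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-arm multi-stage platform designs with pre-planned addition of arms control the family-wise error rate (FWER) because, for fixed entry times, the global null hypothesis is least favourable. This paper shows that the same boundaries remain valid when the entry times are chosen from the unblinded data, provided that no gap between successive entries is longer than planned. The bound is attained, and the condition is necessary: any rule that violates it with positive probability inflates the FWER of some design. This gives the exact worst-case FWER for every choice of gap limits, ranging from the Dunnett-type value to the \v{S}id\'ak value. The proof does not use normality. It also covers rank tests, binary outcomes and a $t$-test for unknown variance, preserves pairwise and conjunctive power, and extends to trials with no fixed number of arms. Counterexamples show that three natural further extensions are false. In particular, recalculating the boundaries for the realised entry time can inflate the FWER.
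\end{abstract}

\section{Introduction}

A platform trial can take on new treatments while it is running and compare them with a shared control. The moment at which a treatment joins is often influenced by the trial itself. A place may become free because another arm has been dropped, or a committee may bring a new candidate forward after seeing disappointing results. The entry times then depend on the data, and so does the correlation between the comparisons.

Existing Dunnett-type calculations of the family-wise error rate (FWER) treat these times as fixed. \citet{BM} and \citet{CO} adapt the test of \citet{Dunnett} to comparisons that share only some of their controls. \citet{G21} incorporate interim analyses, building on the multi-arm multi-stage (MAMS) design of \citet{Magirr}. Their Theorem 2.1 states that, for a pre-planned schedule, normal outcomes and known variance, the FWER is largest under the global null hypothesis. They examine departures from the schedule by simulation, and advise either keeping to it or recalculating the boundaries. \citet{G23} allow entry between analyses, still at predetermined times.

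Other approaches obtain flexibility by changing the test. \citet{Burnett} use the conditional error principle \citep{PH}, so that boundaries are recomputed from the interim data for each intersection hypothesis. Online procedures allocate the error rate along an open-ended sequence of hypotheses \citep{TR,Robertson}, and have recently been developed for multi-stage platform trials \citep{Yao}. \citet{deHeide} gives a closure principle for accumulating evidence, with deterministic arrival times. To our knowledge, it has not been determined when the pre-planned boundaries themselves survive data-dependent entry.

In this work we answer that question with a necessary and sufficient condition (Theorem \ref{the:main}). The bound of \citet{G21} holds, with the same right-hand side, for every entry rule whose gaps never exceed the planned gaps. Their theorem is the case in which the rule is the planned schedule. The proof rests on a distribution-free comparison of entry rules (Theorem \ref{the:comp}), which also yields results for other endpoints, for power, and for arms that were not foreseen (Theorem \ref{the:plans}). Section \ref{sec:trial} applies the results to designs based on the FLAIR trial, and Section \ref{sec:limits} gives the counterexamples.

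\section{Method}

\subsection{Setting}

There are $K$ experimental arms, labelled in order of entry, and a control arm labelled $0$. The $i$th response on arm $k$ is $X_{k,i}=\mu_k+\sigma\varepsilon_{k,i}$, where the errors $\varepsilon_{k,i}$ are independent standard normal and $\sigma$ is known. Both assumptions are relaxed in Section \ref{sec:general}. Write $\theta_k=\mu_k-\mu_0$ and $\Theta=(\theta_1,\ldots,\theta_K)$. The null hypotheses are $H_{0k}:\theta_k\le 0$, and $H_G$ denotes $\Theta=\mathbf 0$.

Time is measured by the number of control patients recruited. Arm $k$ enters at time $\tau_k$. Its $j$th analysis, $j=1,\ldots,J_k$, compares its first $n_{k,j}$ patients with the first $m_{k,j}$ controls recruited after its entry, using
\[
Z_{k,j}=\frac{n_{k,j}^{-1}\sum_{i=1}^{n_{k,j}}X_{k,i}-m_{k,j}^{-1}\sum_{i=1}^{m_{k,j}}X_{0,\tau_k+i}}{\sigma\sqrt{n_{k,j}^{-1}+m_{k,j}^{-1}}}.
\]
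There are futility and efficacy boundaries $-\infty\le l_{k,j}\le u_{k,j}\le\infty$. A \emph{design} is a choice of the sample sizes $n_{k,j},m_{k,j}$ and of the boundaries. If arm $k$ is run to its own conclusion, $H_{0k}$ is rejected on the event
\begin{equation}\label{eq:R}
R_k=\bigcup_{j=1}^{J_k}\Big(\{Z_{k,j}>u_{k,j}\}\cap\bigcap_{i<j}\{Z_{k,i}\ge l_{k,i}\}\Big).
\end{equation}
We assume only that $H_{0k}$ is never rejected outside $R_k$. Thus the futility boundaries are binding, but arms may also be dropped for any other reason, and the trial may end at the first rejection as in \citet{G21}.

Let $U$ be a random element independent of the errors, representing external information. Let $\F_{k,t}$ be the $\sigma$-field generated by $U$, the errors of arms $1,\ldots,k-1$, and the errors of the first $t$ controls. An \emph{entry rule} is a sequence of integer-valued random variables $0=\tau_1\le\cdots\le\tau_K$ with
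\[
\{\tau_k\le t\}\in\F_{k,t}\qquad\text{for all }k,t.
\]
This covers every decision based on the unblinded responses seen so far, and the rule need not be declared. Secondary outcomes are covered by including their additional randomness in $U$.

Fix gap limits $\Delta=(\Delta_1,\ldots,\Delta_{K-1})$ with $\Delta_k\in\{0,1,\ldots,\infty\}$. An entry rule is \emph{timely} if, almost surely,
\begin{equation}\label{eq:timely}
\tau_{k+1}-\tau_k\le\Delta_k,\qquad k=1,\ldots,K-1.
\end{equation}
The \emph{planned schedule} has gaps equal to $\Delta_k$, where an infinite gap is replaced by $M=\max_{k,j}m_{k,j}$. Arms on opposite sides of a gap of length at least $M$ share no controls, so all such lengths give the same joint law. Define
\[
\alpha_\Delta=P\Big(\bigcup_{k=1}^K R_k\;\Big|\;H_G,\ \text{planned schedule}\Big).
\]
This is the quantity that \citet{G21,G23} compute in order to find their boundaries.

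\subsection{Strong control of FWER}

\begin{theorem}\label{the:main}
\leavevmode
\begin{itemize}
\item[(a)] For every design, every $\Theta$ and every timely entry rule,
\[
P(\text{reject at least one true }H_{0k}\mid\Theta)\le\alpha_\Delta .
\]
\item[(b)] Suppose that an entry rule, regarded as a fixed function of $U$ and the errors, is not timely. Then for every $\alpha\in(0,1)$ there is a single-stage design with $\alpha_\Delta=\alpha$ for which $P(\bigcup_kR_k\mid H_G)>\alpha$ under this rule.
\end{itemize}
\end{theorem}

The proof is in Web Appendix B of the Supporting Information. If arms stop only at their boundaries or at the first rejection, the FWER under $H_G$ is $P(\bigcup_kR_k\mid H_G)$. The bound in (a) is therefore attained, so the global null and the planned schedule are jointly least favourable. Part (b) shows that a small chance of a long gap cannot in general be offset by a large chance of a short one.

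\begin{corollary}
Boundaries with $\alpha_\Delta\le\alpha$ control the FWER in the strong sense at level $\alpha$ under every timely rule. With no restriction on the entry rule, the largest possible FWER is exactly $1-\prod_k(1-\alpha_k)$, where $\alpha_k=P(R_k\mid\theta_k=0)$ on the planned schedule.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{the:main}(a). For the second take every $\Delta_k=\infty$. All rules are then timely, and the events $R_k$ are independent on the planned schedule.
\end{proof}

Three further freedoms come at no cost.
\begin{itemize}
\item If no treatment is ready when a gap limit expires, that place can be forfeited. It is given its deadline as a nominal entry time and is never tested.
\item The treatment that fills place $k$ can be chosen from the data, since the proof of (a) allows $\theta_k$ to be $\F_{k,\tau_k}$-measurable.
\item For fixed $\Theta$, one can apply (a) with $u_{k,j}=\infty$ for the arms outside a set $I$. A test of $\bigcap_{k\in I}H_{0k}$ of the form \eqref{eq:R}, calibrated on the planned schedule, therefore keeps its level. Hence so do the more powerful closed versions of the design \citep[cf.][]{UP}.
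\end{itemize}

\subsection{Other endpoints and power}\label{sec:general}

Theorem \ref{the:main}(a) uses only two properties of the tests. Let the control data be independent and identically distributed units $\xi_1,\xi_2,\ldots$ in $\mathbb R^d$, each with independent coordinates. Usually $d=1$ and a unit is one response. Let $W_k$ be the data of arm $k$, with $U,W_1,\ldots,W_K$ and $(\xi_i)$ mutually independent. Entry rules are defined as before, with $\F_{k,t}=\sigma(U,W_1,\ldots,W_{k-1},\xi_1,\ldots,\xi_t)$. If arm $k$ enters at time $t$, let its indicator of non-rejection be
\[
A_k(t)=\varphi_k(\xi_{t+1},\xi_{t+2},\ldots;W_k)\in\{0,1\},
\]
where $\varphi_k$ is measurable and depends on at most the first $M$ units. Call $\varphi_k$ \emph{front-loaded} if the following hold in each of the $d$ coordinate sequences $x_1,x_2,\ldots$, with all other arguments fixed:
\begin{itemize}
\item[(F1)] $\varphi_k$ is non-decreasing in every $x_i$;
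\item[(F2)] $\varphi_k$ does not decrease when $x_i$ and $x_{i+1}$ are exchanged so that the larger comes first.
\end{itemize}

The indicator $1-\one_{R_k}$ is front-loaded whenever each $Z_{k,j}$ is a symmetric, non-increasing function of its $m_{k,j}$ controls. Indeed, \eqref{eq:R} is an increasing event in $(Z_{k,1},\ldots,Z_{k,J_k})$, which gives (F1). Exchanging controls $i$ and $i+1$ affects only analyses with $m_{k,j}=i$, and there putting the larger first cannot raise $Z_{k,j}$. This gives (F2).

Write $A(\tau)=(A_1(\tau_1),\ldots,A_K(\tau_K))$, and write $A[\gamma]$ for this vector under the fixed schedule with gaps $\gamma$. A function $h$ is \emph{supermodular} if $h(a\vee b)+h(a\wedge b)\ge h(a)+h(b)$ for all $a,b$ \citep[see][]{MS}.

\begin{theorem}\label{the:comp}
Let $\varphi_1,\ldots,\varphi_K$ be front-loaded. Let $\tau$ be an entry rule with $\delta_k\le\tau_{k+1}-\tau_k\le\Delta_k$ for all $k$, where the $\delta_k$ are fixed non-negative integers. Then for every supermodular $h:\{0,1\}^K\to\mathbb R$,
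\[
E\,h(A[\Delta])\le E\,h(A(\tau))\le E\,h(A[\delta]).
\]
\end{theorem}

The proof is in Web Appendix A. For fixed schedules and normal statistics, the effect of overlap on the FWER is familiar \citep{CO} and can be derived by the method of \citet{Slepian}. Theorem \ref{the:comp} removes both restrictions.

\begin{corollary}\label{cor:endpoints}
Theorem \ref{the:main}(a) holds in each of the following models, with $\alpha_\Delta$ computed for the stated statistics when all arms have the control distribution.
\begin{itemize}
\item[(i)] The responses are independent, with an arbitrary distribution $F_k$ on arm $k$, and $H_{0k}$ states that $F_k$ is stochastically no larger than $F_0$. Each $Z_{k,j}$ is non-decreasing in the responses on arm $k$, and symmetric and non-increasing in its controls.
\item[(ii)] The responses are normal with unknown common variance, and $n_{k,j}\ge2$. The controls form consecutive cohorts of size $q\ge1$, and all entry times, gap limits and $m_{k,j}$ are counted in whole cohorts. In $Z_{k,j}$, the variance is estimated by pooling the sum of squares on arm $k$ with the within-cohort sums of squares of its controls. All finite boundaries are non-negative.
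\end{itemize}
\end{corollary}

The proof is in Web Appendix B. In (i), $\alpha_\Delta$ does not depend on $F_0$ for Mann--Whitney statistics and continuous $F_0$. For binary outcomes and differences in proportions, it only has to be maximised over the control response rate. In (ii), $\alpha_\Delta$ depends on neither $\mu_0$ nor $\sigma$. None of these guarantees is asymptotic.

\begin{corollary}\label{cor:power}
Suppose that all $K$ arms enter, with gaps between $\delta_k$ and $\Delta_k$, and that each is run to its own conclusion. For every $\Theta$ and every set $I$ of arms:
\begin{itemize}
\item[(i)] the probability of rejecting $H_{0k}$ equals its planned value, for each $k$;
\item[(ii)] the probability of rejecting all $H_{0k}$, $k\in I$, is at least its planned value;
\item[(iii)] the probability of rejecting at least one $H_{0k}$, $k\in I$, is at least its value for the fixed gaps $\delta$.
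\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{the:comp} to the supermodular functions $\pm a_k$, $\prod_{k\in I}(1-a_k)$ and $\prod_{k\in I}a_k$.
\end{proof}

The designs of \citet{G23}, which are powered through (i) or (ii), therefore keep both their FWER and their power when all arms enter in a timely way. If instead the trial ends at the first rejection, an early entrant may end it before another arm has finished, and the planned power need not be preserved. In that case the probability that $H_{0k}$ alone is rejected is at least $P(R_k)-P(\bigcup_{a\ne k}R_a)$. By Theorem \ref{the:comp}, this lower bound is smallest on the planned schedule.

\subsection{Arms outside the original plan}

To accommodate unforeseen or late arms, let the trial consist of successive \emph{plans} $b=1,2,\ldots$, in the normal model. Plan $b$ opens at a time $T_b$. This time, and the plan's number of arms, design and gap limits, may all be chosen from the data available at $T_b$. Let $\alpha^{(b)}$ be the resulting value of $\alpha_\Delta$ for that plan, with $\alpha^{(b)}=0$ if it never opens. Its first arm enters at $T_b$. Its other arms enter in a timely way, or are forfeited, no later than $T_{b+1}$. Arms from different plans may recruit at the same time and share controls.

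\begin{theorem}\label{the:plans}
Let $\alpha\in(0,1)$. If $\prod_b(1-\alpha^{(b)})\ge1-\alpha$ almost surely, then the probability of ever rejecting a true null hypothesis is at most $\alpha$.
\end{theorem}

The proof is in Web Appendix C. A single plan gives Theorem \ref{the:main}(a). One arm per plan gives the online version of the correction of \citet{Sidak}, which \citet{TR} established for independent null $p$-values. Here it holds for group sequential tests with shared controls, and with data-dependent entry times, designs and levels.

\section{Motivating trial}\label{sec:trial}

\citet{G21} construct two designs based on FLAIR \citep{Howard}, each with one added arm, triangular boundaries and a one-sided FWER of $2.5\%$. Table \ref{tab:flair} restates them in our notation.

\begin{table}[h]
\centering
\caption{The designs of \citet{G21}. The control sizes $m_{k,j}$ are inferred from their reported sample sizes, and $l_{k,j}$ is listed for the interim analyses.}
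\label{tab:flair}
\small
\begin{tabular}{c|c|c|c|c|c|c}
Setting & $\Delta_1$ & Arm & $n_{k,j}$ & $m_{k,j}$ & $l_{k,j}$ & $u_{k,j}$\\ \hline
1 & 76 & 1 & 76, 152 & 76, 154 & 0.834 & 2.501, 2.358\\
 & & 2 & 78, 156 & 78, 156 & 0.834 & 2.501, 2.358\\ \hline
2 & 46 & 1 & 46, 92, 138 & 46, 123, 200 & 0, 1.472 & 2.776, 2.453, 2.404\\
 & & 2 & 77, 154 & 77, 154 & 0.832 & 2.496, 2.353
\end{tabular}
\end{table}

With one added arm, a rule is timely exactly when that arm is never later than planned. By Theorem \ref{the:main}, the second treatment may start at any point up to the 76th control patient in Setting 1, or the 46th in Setting 2. The choice may use all unblinded data, and no boundary changes. The maximum sample sizes do not exceed the planned 540 and 492. If a delay is thought possible, the design should be calibrated at the latest acceptable entry time, and it is then valid for every earlier one.

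Each comparison must keep its own sample sizes $n_{k,j}$ and $m_{k,j}$, so the analyses of the new arm move with its entry. The simulations in Section 4 of \citet{G21} alter the stage sizes along with the entry time, and so concern a different modification.

\section{Robustness to other deviations from the plan}\label{sec:limits}

One might hope that it is enough to control the FWER separately for each schedule that could occur, or that any standard statistic could be used. Neither is true.

\begin{proposition}\label{pro:counter}
Consider single-stage normal comparisons under $H_G$, each with $m$ treated patients and $m$ controls, where $m\ge2$ is even. Let the arms have a common finite critical value $c$.
\begin{itemize}
\item[(a)] Let $K=2$ and $\tau_2\in\{m/2,m\}$. Suppose that $c$ is recalculated to give FWER $\alpha\in(0,1)$ for the realised schedule, treated as fixed. Then some entry rule has FWER greater than $\alpha$.
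\item[(b)] Let $K=3$, $\tau_2\in\{m/2,m\}$ and $\tau_3=3m/2$. The two fixed schedules have the same FWER, but some entry rule that chooses between them has a larger one.
\item[(c)] Let $K=2$ and $\Delta_1=m$. Use the ordinary pooled two-sample $t$-statistics, with $c>1$. Then some timely rule has FWER greater than $\alpha_\Delta$.
\end{itemize}
\end{proposition}

The proof is in Web Appendix D. By (a), recalculation is justified when the entry time is independent of the data, but not in general. Keeping the boundaries for the latest entry time is safe in that example.

By (b), with three or more arms it is not enough for each arm to enter no later than its planned time. Nor is it enough to calibrate at the worst fixed schedule in a permitted set. Theorem \ref{the:main}(a) is therefore not a formal consequence of a comparison between fixed schedules.

By (c), the monotonicity assumptions cannot simply be dropped. The ordinary $t$-statistic is not monotone in a single control response, which is why Corollary \ref{cor:endpoints}(ii) estimates the variance within cohorts.

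\section{Discussion}

The boundaries of a pre-planned MAMS platform design give a stronger guarantee than the one for which they were derived. They control the FWER under every data-dependent entry rule that does not lengthen a gap, and no larger class of rules is safe for all designs. The reason is that a group sequential test is at least as sensitive to its earlier controls as to its later ones. Whatever has been observed, delaying all the remaining arms together can only weaken their positive dependence on the arms already in the trial.

The results use concurrent controls with a stable distribution, and the sample sizes of a comparison are fixed once its plan has opened. Changing them later calls for other tools, such as those of \citet{Burnett}. The counterexamples establish strict inflation, but we have not quantified it. Finally, if the entry times are restricted only to fixed windows $s_k\le\tau_k\le s'_k$, Theorem \ref{the:main} gives a valid bound with $\Delta_k=s'_{k+1}-s_k$. That bound need not be attained. Proposition \ref{pro:counter}(b) shows that under restrictions on the times themselves the worst rule can be data-dependent, and we do not have a closed form for it.

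\newpage
\section*{Supporting Information}

\section*{Web Appendix A\quad Proof of the comparison of entry rules}

We first treat a delay of one unit. Exchanging neighbouring observations is a standard device for arrangement-monotone functions \citep{HPS}. Write $\xi=(\xi_1,\xi_2,\ldots)$ and $S\xi=(\xi_2,\xi_3,\ldots)$.

\begin{lemma}
Let $f=(f_1,\ldots,f_k)$ and $g=(g_{k+1},\ldots,g_K)$ be measurable $\{0,1\}$-valued functions of finitely many units. Suppose that each $f_a$ satisfies (F2) and each $g_a$ satisfies (F1). Then for supermodular $h$,
\[
E\,h\big(f(\xi),g(\xi)\big)\ge E\,h\big(f(\xi),g(S\xi)\big).
\]
\end{lemma}

\begin{proof}
First let $d=1$, and let $\xi^{(i)}$ be $\xi$ with its $i$th term deleted. Then $\xi^{(1)}=S\xi$, and $g(\xi^{(i)})=g(\xi)$ for large $i$. It is enough to show that
\begin{equation}
E\,h\big(f(\xi),g(\xi^{(i+1)})\big)\ge E\,h\big(f(\xi),g(\xi^{(i)})\big)\qquad\text{for every }i. \tag{A.1}
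\end{equation}
The sequences $\xi^{(i+1)}$ and $\xi^{(i)}$ differ only in position $i$, where they contain $\xi_i$ and $\xi_{i+1}$ respectively. Condition on all other terms. Write $f(y,y')$ for the value of $f$ when $(\xi_i,\xi_{i+1})=(y,y')$, and $g(y)$ for the value of $g$ when position $i$ of the shortened sequence contains $y$. Since $(\xi_i,\xi_{i+1})$ is exchangeable, the conditional difference between the two sides of (A.1) is $\frac12E\,D(\xi_i,\xi_{i+1})$, where
\begin{align*}
D(y,y')={}&h\big(f(y,y'),g(y)\big)+h\big(f(y',y),g(y')\big)\\
&-h\big(f(y,y'),g(y')\big)-h\big(f(y',y),g(y)\big).
\end{align*}
If $y\ge y'$, then $f(y,y')\ge f(y',y)$ and $g(y)\ge g(y')$ componentwise. The first two arguments of $h$ are then the maximum and the minimum of the last two, so $D(y,y')\ge0$. As $D$ is symmetric, it is non-negative everywhere, and (A.1) follows.

For $d>1$, shift the $d$ coordinate sequences inside $g$ one at a time. At each step condition on the other $d-1$ sequences, which are independent of the one being shifted, and apply the case $d=1$.
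\end{proof}

\begin{proof}[Proof of Theorem \ref{the:comp}]
Suppose first that every $\Delta_k$ is finite. Let $\gamma$ be either $\Delta$ or $\delta$. Let $\tau^{(k)}$ be the schedule that follows $\tau$ up to and including arm $k$ and uses the gaps $\gamma$ afterwards. Thus $A(\tau^{(K)})=A(\tau)$ and $A(\tau^{(1)})=A[\gamma]$.

Fix $k<K$ and put $G=\tau_{k+1}-\tau_k$. For $r\ge0$, let $V_r$ be the value of $h$ when arms $1,\ldots,k$ enter at $\tau_1,\ldots,\tau_k$, arm $k+1$ enters at $\tau_k+r$, and the later gaps are $\gamma_{k+1},\ldots,\gamma_{K-1}$. Then $h(A(\tau^{(k+1)}))=V_G$ and $h(A(\tau^{(k)}))=V_{\gamma_k}$. We claim that
\begin{equation}
E\big[\one_B\,(V_r-V_{r+1})\big]\ge0\qquad\text{for }B=\{G\le r\}\text{ and for }B=\{G>r\}. \tag{A.2}
\end{equation}

To see this, split $B$ according to the values $t_1,\ldots,t_k$ of $\tau_1,\ldots,\tau_k$, and put $t=t_k+r$. The corresponding part of $B$ belongs to $\F_{k+1,t}$. Condition on $U$, on $W_1,\ldots,W_K$ and on $\xi_1,\ldots,\xi_t$. The remaining units $\xi'=(\xi_{t+1},\xi_{t+2},\ldots)$ are still independent and identically distributed. The indicators of arms $1,\ldots,k$ form a vector $f(\xi')$ satisfying (F2), because fixing an initial segment of the arguments preserves (F2). The indicators of the later arms form a vector satisfying (F1), which is $g(\xi')$ in $V_r$ and $g(S\xi')$ in $V_{r+1}$. The Lemma now gives (A.2).

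Since $\delta_k\le G\le\Delta_k$, we have the identities
\begin{align*}
V_G-V_{\Delta_k}&=\sum_{r=0}^{\Delta_k-1}\one\{G\le r\}(V_r-V_{r+1}),\\
V_{\delta_k}-V_G&=\sum_{r=\delta_k}^{\Delta_k-1}\one\{G>r\}(V_r-V_{r+1}).
\end{align*}
By (A.2), $E\,h(A(\tau^{(k)}))$ is non-decreasing in $k$ when $\gamma=\Delta$ and non-increasing in $k$ when $\gamma=\delta$. This proves both inequalities.

If some $\Delta_k$ are infinite, put $\tau^N_k=\min(\tau_k,\,N+\delta_1+\cdots+\delta_{k-1})$. This is an entry rule whose $k$th gap lies between $\delta_k$ and $\min(\Delta_k,N')$, where $N'=N+\sum_a\delta_a$. For $N\ge M$, the fixed gaps $\min(\Delta_k,N')$ give the same law as $A[\Delta]$. The theorem therefore holds for $\tau^N$. Almost surely $\tau^N=\tau$ for all large $N$, and bounded convergence completes the proof.
\end{proof}

\section*{Web Appendix B\quad Proof of strong control of FWER}

\begin{proof}[Proof of Theorem \ref{the:main}(a)]
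We remove the treatment effects by a monotone shift, as in \citet{Magirr} and \citet{G21}, while keeping the realised entry times. Let $R_k^*$ be the event \eqref{eq:R} computed at the entry time $\tau_k$ from $X^*_{k,i}=\mu_0+\sigma\varepsilon_{k,i}$ in place of $X_{k,i}$. If $\theta_k\le0$, this replacement does not decrease any $Z_{k,j}$, so $R_k$ implies $R_k^*$.

Apply Theorem \ref{the:comp} with $\xi_i=X_{0,i}$, $W_k=(\varepsilon_{k,i})_{i\ge1}$, $A_k(\tau_k)=1-\one_{R_k^*}$ and $h(a)=\prod_ka_k$. The rule $\tau$ may depend on $\Theta$, but it is a timely entry rule for these variables. The starred responses have the law given by $H_G$. Hence
\[
P(\text{reject at least one true }H_{0k}\mid\Theta)\le1-E\,h(A(\tau))\le1-E\,h(A[\Delta])=\alpha_\Delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}(b)]
Work under $H_G$. Choose $k$ such that $G=\tau_{k+1}-\tau_k$ satisfies $P(G>\Delta_k)>0$. Give every arm one stage. Let arm $k+1$ use $m\ge1$ controls and arm $k$ use $m+\Delta_k$ controls, with all other sample sizes arbitrary. Give these two arms the finite critical value $c$, and put $V_r=A_k(\tau_k)A_{k+1}(\tau_k+r)$. At gap $r$ they share
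\[
o_r=\min\{m,\ \max(m+\Delta_k-r,\,0)\}
\]
controls.

Condition on $\F_{k+1,t}$, on the event $\{\tau_k=t-r\}$. The two statistics are then jointly normal, and their marginal laws are the same whether arm $k+1$ enters at $t$ or at $t+1$. Their covariance is a fixed positive multiple of $o_r$ in the first case and of $o_{r+1}$ in the second. The derivative of a non-degenerate bivariate normal distribution function with respect to the covariance is the density, which is positive \citep{Plackett}. So the conditional mean of $V_r-V_{r+1}$ is:
\begin{itemize}
\item zero for $r<\Delta_k$, where $o_r=o_{r+1}=m$;
\item strictly positive for $r=\Delta_k$, where $o_r=m>o_{r+1}$ and the pair is non-degenerate;
\item non-negative for $r>\Delta_k$.
\end{itemize}
Now
\[
V_{\Delta_k}-V_G=\sum_{r\ge\Delta_k}\one\{G>r\}(V_r-V_{r+1})-\sum_{r<\Delta_k}\one\{G\le r\}(V_r-V_{r+1}),
\]
and the partial sums are bounded. Taking expectations gives $E\,V_G<E\,V_{\Delta_k}$. Since $\tau_k$ is a stopping time, the data used by the two arms in $V_{\Delta_k}$ have the same law as on the planned schedule. Thus $P(R_k\cup R_{k+1})$ is strictly larger under $\tau$ than on the planned schedule, for every finite $c$.

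Let $c_0$ make the planned value of $P(R_k\cup R_{k+1})$ equal to $\alpha$. Give the other arms a large critical value $C$, and choose $c=c(C)$ so that $\alpha_\Delta=\alpha$. The planned value of $P(R_k\cup R_{k+1})$ is continuous and strictly decreasing in $c$, so $c(C)\to c_0$ as $C\to\infty$. Each statistic is standard normal under $\tau$, so $P(R_k\cup R_{k+1})$ is also continuous in $c$ under $\tau$. It therefore exceeds $\alpha$ for all large $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:endpoints}]
For (i), write $X_{k,i}=F_k^{-1}(\omega_{k,i})$ with independent uniform variables $\omega_{k,i}$. Put $W_k=(\omega_{k,i})_{i\ge1}$ and $X^*_{k,i}=F_0^{-1}(\omega_{k,i})$. Under $H_{0k}$ we have $X_{k,i}\le X^*_{k,i}$, so $R_k$ implies $R_k^*$. The tests are front-loaded by Section \ref{sec:general}, and the proof of Theorem \ref{the:main}(a) applies.

For (ii), measure time in cohorts. Let $\xi_i\in\mathbb R^2$ consist of the mean and the within-cohort sum of squares of cohort $i$. By normality these are independent of each other and of the direction of the cohort's residual vector. The directions can be included in $U$, so the entry rule may use the full control data.

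The statistic has the form $D/\widehat s$, where $D$ is the difference in means and $\widehat s>0$ is its estimated standard error. For $u,l\ge0$, the events $\{D>u\widehat s\}$ and $\{D\ge l\widehat s\}$ are decreasing in the total of the cohort means and in the total of the cohort sums of squares. Hence $1-\one_{R_k}$ is a non-decreasing function of the partial sums of both coordinate sequences, and so is front-loaded. Shifting the responses on arm $k$ upwards raises $D$ and leaves $\widehat s$ unchanged. The proof of Theorem \ref{the:main}(a) again applies.
\end{proof}

\section*{Web Appendix C\quad Proof of control over successive plans}

\begin{proof}[Proof of Theorem \ref{the:plans}]
Formally, $T_b$ is a stopping time for the filtration generated by $U$, the errors of the arms in plans $1,\ldots,b-1$, and the controls up to the current time. Let $\mathcal G_b$ be this filtration stopped at $T_b$. The designs of plans $1,\ldots,b$ and the entry times in plans $1,\ldots,b-1$ are $\mathcal G_b$-measurable. Forfeited places are given timely nominal entry times no later than $T_{b+1}$.

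Let $B_b$ be the indicator that none of the starred events of Web Appendix B occurs for an arm of plan $b$, with $B_b=1$ if the plan never opens. Put $Y_0=1$ and
\[
Y_b=\prod_{a=1}^b\frac{B_a}{1-\alpha^{(a)}}\le\frac{B_1\cdots B_b}{1-\alpha}.
\]

On $\{T_b<\infty\}$, condition on $\mathcal G_b$. The controls after $T_b$ are independent and identically distributed, and they are independent of the errors of the arms in plan $b$. The product $B_1\cdots B_{b-1}$ is a front-loaded function of finitely many of these controls, since (F1) and (F2) are preserved by products and by fixing an initial segment. Treat this product as an extra arm that enters at $T_b$ ahead of the arms of plan $b$, followed by a gap of $0$ with limit $\infty$. On the planned schedule the extra arm is independent of the others. Theorem \ref{the:comp}, with $h$ the product, gives
\[
E[B_1\cdots B_b\mid\mathcal G_b]\ge(1-\alpha^{(b)})\,E[B_1\cdots B_{b-1}\mid\mathcal G_b].
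\]
On $\{T_b=\infty\}$ we have $Y_b=Y_{b-1}$. Hence $E\,Y_b\ge E\,Y_{b-1}\ge\cdots\ge1$, and so $P(B_1\cdots B_b=1)\ge1-\alpha$ for every $b$. A false rejection in plan $b$ forces $B_b=0$. Letting $b\to\infty$ completes the proof.
\end{proof}

\section*{Web Appendix D\quad Proof of the counterexamples}

\begin{proof}[Proof of Proposition \ref{pro:counter}]
For (a) and (b) we maximise the conditional error, following the idea of \citet{PH}. Let $\bar X$ be the mean of the first $m/2$ controls. Let $e_1(x)$ and $e_2(x)$ be the conditional FWER given $\bar X=x$ when arm 2 enters at $m/2$ and at $m$ respectively. Both functions are continuous. The rule that enters at $m/2$ exactly when $e_1(\bar X)>e_2(\bar X)$ has FWER $E\max\{e_1(\bar X),e_2(\bar X)\}$. If $e_1(\bar X)$ and $e_2(\bar X)$ have the same mean, this exceeds that mean unless $e_1\equiv e_2$.

As $x\to\infty$, the conditional probability that arm 1 rejects tends to zero, while the other arms are independent of $\bar X$. Two comparisons that share $m/2$ controls have correlation $1/4$. Write $\Phi$ for the standard normal distribution function, and $\Psi(c)>\Phi(c)^2$ for the probability that two such statistics are both at most $c$.

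(a) The recalculated critical values satisfy $\Psi(c_1)=\Phi(c_2)^2=1-\alpha$, so $c_1<c_2$. Both $e_i(\bar X)$ have mean $\alpha$, and $e_i(x)\to1-\Phi(c_i)$. Hence $e_1\not\equiv e_2$.

(b) Under the first schedule arm 2 shares $m/2$ controls with arm 1 and none with arm 3. Under the second the roles of arms 1 and 3 are reversed. Both schedules have FWER $1-\Phi(c)\Psi(c)$. But $e_1(x)\to1-\Phi(c)^2$ and $e_2(x)\to1-\Psi(c)$, so $e_1\not\equiv e_2$.

(c) Let $a>0$ be the level of each $t$-test, so that $\alpha_\Delta=2a-a^2$. Let $p(y)$ be the probability that arm 2 rejects, given that its first control response is $y$. As $y\to\infty$ with the other responses fixed, its $t$-statistic tends to $-1$. Thus $p(y)\to0$.

Let $s$ denote the $m$ responses on arm 1 together with the first $m-1$ controls, and let $Y=X_{0,m}$. Entering at $m-1$ rather than at $m$ changes the conditional probability that both arms reject by
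\[
\kappa(s)=E\big[\one_{R_1}\,(p(Y)-a)\mid s\big].
\]
Consider the point $s_0$ at which these controls all equal $y_0$ and the responses on arm 1 all equal $y_0+1$. With $v=Y-y_0\ne0$, the $t$-statistic of arm 1 is $(m-v)/|v|$. It exceeds $c$ exactly when
\[
-\frac{m}{c-1}<v<\frac{m}{c+1}.
\]
Choose $y_0$ so large that $p(y_0+v)<a$ throughout this interval. Then $\kappa(s_0)<0$. By dominated convergence $\kappa$ is continuous at $s_0$, so $\kappa(s)<0$ with positive probability.

Let arm 2 enter at $m-1$ if $\kappa(s)<0$, and at $m$ otherwise. This rule is timely, each test keeps level $a$, and $P(R_1\cap R_2)<a^2$. Its FWER is therefore $2a-P(R_1\cap R_2)>\alpha_\Delta$.
\end{proof}

\end{document}
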